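\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\T}{^{\top}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TV}{TV}

\title{Precise Error Rates from Planted Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

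\begin{document}
\maketitle

\begin{abstract}
Below the spectral threshold $\lambda=1$ of the spiked Wigner model, a linear spectral statistic (LSS) is believed to give the best tradeoff between type I and type II errors among efficient tests. In the regime where inefficient tests do better, this has been derived only from conjectures about the spiked Wigner model itself. We derive it from the planted clique conjecture, for i.i.d.\ spike priors made of a Gaussian and rare large jumps whose share of the variance tends to zero, however slowly. For such priors strong detection can be statistically possible at every $\lambda>0$, and we show that the polynomial-time threshold is exactly $\lambda=1$. For priors that do not depend on $n$ we get the same conclusion, up to an arbitrarily small error, against any prescribed polynomial runtime.

To our knowledge, this is the first reduction from planted clique that reaches the spectral threshold. Its main idea is that, for $\lambda<1$, the posterior law of a Gaussian spike is close to a bounded linear image of a standard Gaussian vector. A reduction can therefore exchange a spike that it knows for one that it does not. The same idea gives the sharp threshold of the spiked matrix-tensor model from the hardness of tensor PCA.
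\end{abstract}

\tableofcontents

\section{Introduction}

Many high-dimensional testing problems appear to become computationally hard at a precise value of the signal-to-noise ratio, and below that value efficient tests appear to have precisely computable error rates. The most convincing way to support such a prediction is a reduction from one well-studied problem, usually planted clique. But the planted clique conjecture concerns only an order of magnitude, and reductions from it typically lose logarithmic or polynomial factors. It is not obvious that it can say anything about exact constants. We show that it can.

\subsection{Spiked Wigner model}

\begin{definition}[Spiked Wigner testing problem]\label{def:wig}
For $\lambda\ge0$ and a distribution $\pi$ on $\RR$, let $\PP_{\lambda,\pi}$ be the law of
\[ Y=\frac{\lambda}{n}\,xx\T+W, \]
where $x\in\RR^n$ has i.i.d.\ entries from $\pi$ and $W$ is an independent GOE matrix, with variance $1/n$ off the diagonal and $2/n$ on it. Write $\PP_0$ for the law of $W$. The task is to test $\PP_0$ against $\PP_{\lambda,\pi}$ from one sample, as $n\to\infty$ with $\lambda$ fixed. The prior $\pi$ may depend on $n$.
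\end{definition}

Suppose that $\pi$ is centered with variance $1$. For $\lambda>1$, the top eigenvalue gives \emph{strong detection}, meaning that both error probabilities vanish~\cite{BBP,FP}. For $\lambda<1$, the best known efficient test is \emph{LSS}, which thresholds
\begin{equation}\label{eq:lss}
-\log\det\big((1+\lambda^2)I-\lambda Y\big).
\end{equation}
At size $\alpha$ its power tends to
\begin{equation}\label{eq:phi}
\phi_\lambda(\alpha):=1-\Phi\Big[\Phi^{-1}(1-\alpha)-\sqrt{-\tfrac12\log(1-\lambda^2)}\Big],
\end{equation}
where $\Phi$ is the standard normal CDF~\cite{CL}. For some priors an exponential-time test achieves strong detection well below $\lambda=1$~\cite{EKJ}.

Moitra and Wein~\cite{MW} showed that no efficient test beats $\phi_\lambda$, assuming a strengthened low-degree conjecture. Nagda and Wein~\cite{NW}, building on~\cite{NR}, reached the same conclusion for finitely supported priors, assuming only that strong detection is hard for all $\lambda<1$. Both assumptions already place the computational threshold at $1$. Nagda and Wein raise the following question, and observe that existing reductions stop short of that threshold.
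\begin{center}
\emph{Does the planted clique conjecture imply that LSS is optimal\\ among polynomial-time tests, all the way up to $\lambda=1$?}
\end{center}
The question has content only for priors under which some inefficient test beats LSS.

\subsection{Average-case complexity}

Sharp thresholds in spiked models are mostly supported by lower bounds against restricted algorithms, such as low-degree polynomials~\cite{KWB}. There is recent progress on what these bounds imply rigorously~\cite{HKKLMT,ChenLi}, but the general conjecture that they imply hardness has counterexamples~\cite{BHJK,Mao}. This makes reductions all the more valuable.

Reductions from planted clique to spiked models began with~\cite{BR,MaWu} and were developed systematically in~\cite{BBH18,BB19,BB20}; see also~\cite{BH} for reductions between spiked models. The closest to our setting is that of Brennan, Bresler and Huleihel~\cite{BBH18}, which gives hardness for sparse spiked Wigner matrices. In our normalization it requires $\lambda\to0$, and its prior has vanishing density. The obstacle to going further is easy to see. In a hard planted clique instance the signal is much smaller than the spectral norm of the noise, while near $\lambda=1$ the two are comparable.

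\subsection{Our contributions}

We answer the question for a class of priors that is introduced in Definition~\ref{def:jump}. A representative member is
\begin{equation}\label{eq:example}
\pi^{[\eta]}:=\text{the law of }\ \sqrt{1-\eta}\;g+\frac1\eta\,(N_+-N_-),
\end{equation}
where $g\sim\cN(0,1)$ and $N_\pm\sim\mathrm{Poisson}(\eta^3/2)$ are independent. This is a Gaussian with occasional large jumps. It has variance $1$, of which the jumps carry $\eta$.

\begin{theorem}[Main result, informal]\label{thm:inf1}
Let $\pi=\pi^{[\eta]}$, where $\eta=\eta_n\to0$ at any rate with $\eta\ge n^{-1/5}$. Strong detection is statistically possible for every $\lambda>0$, and possible in polynomial time for $\lambda>1$. Assuming the planted clique conjecture, for every $\lambda<1$, no polynomial-time test has a better error tradeoff than LSS.
\end{theorem}

The precise statements are Corollary~\ref{cor:main} and Proposition~\ref{prop:pos}. They say more. Consider the task of deciding whether the spike \emph{has jumps at all}. This is statistically easy for every $\lambda>0$ and efficiently solvable for $\lambda>1$, yet for $\lambda<1$ no efficient test beats random guessing. For this task the transition at $\lambda=1$ is purely computational.

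Since $\eta$ may decay arbitrarily slowly, we also reach the regime of a fixed prior, which is the one studied in~\cite{MW,NW}. See Corollary~\ref{cor:fixed}.

\begin{theorem}[Fixed priors, informal]\label{thm:inf2}
Assume the planted clique conjecture, and fix $\lambda\in(0,1)$ and $C,\epsilon>0$. For every small enough constant $\eta$, strong detection is statistically possible under $\pi^{[\eta]}$, but no test of runtime $O(n^C)$ exceeds the power of LSS by $\epsilon$.
\end{theorem}

The method also applies to the spiked matrix-tensor model of~\cite{SBC}, where one Gaussian spike is observed through both a matrix and an order-$p$ tensor. See Theorem~\ref{thm:tensor}.

\begin{theorem}[Matrix-tensor model, informal]\label{thm:inf3}
Assume that tensor PCA is hard polynomially below its conjectured threshold. Then throughout that range of tensor signal strengths, and for every $\lambda<1$, no polynomial-time test beats LSS applied to the matrix alone.
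\end{theorem}

These results do not settle the question for all priors. The non-Gaussian part of the prior must carry a small share of the variance, so the sparse Rademacher prior is not covered. In Theorem~\ref{thm:inf2} the prior depends on the exponent $C$. Our setting also differs from that of~\cite{MW} in two small ways: we divide the spike by $n$ (as in~\cite{EKJ}) rather than by $\|x\|^2$, and our priors have Poisson tails rather than subgaussian ones.

\subsection*{Notation}

We write $|\cdot|$ for the norm of a vector, $\|\cdot\|$ for the operator norm and $\|\cdot\|_\F$ for the Frobenius (Hilbert--Schmidt) norm. ``With high probability'' means with probability $1-o(1)$.

The space $\Sym_m$ of symmetric $m\times m$ matrices carries the inner product $\frac12\Tr(AB)$. Its orthonormal \emph{coordinates} are $A_{ij}$ for $i<j$ and $A_{ii}/\sqrt2$. Covariances and adjoints on $\Sym_m$ refer to this inner product. In particular $\sqrt n\,W$ is a standard Gaussian element of $\Sym_n$. Finally, $\nu_\tau$ denotes $\cN(0,1)$ conditioned on $[-\tau,\tau]$.

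\section{Main Results}

\subsection{Background}

\subsubsection{ROC curve}

A sequence of tests \emph{achieves} $(\alpha,\beta)$ if it rejects with probability at most $\alpha+o(1)$ under the null and at least $\beta-o(1)$ under the alternative. Its \emph{advantage} is the absolute difference of the two rejection probabilities. For a Gaussian prior, the curve $\phi_\lambda$ is a limit for all tests. The following is a routine consequence of~\cite{BL}; see Appendix~\ref{app:lss}.

\begin{lemma}\label{lem:gauss}
Fix $\lambda\in(0,1)$ and let $\sigma=\sigma_n\in[0,1]$. If any sequence of tests achieves $(\alpha,\beta)$ for $\PP_0$ against $\PP_{\lambda,\cN(0,\sigma^2)}$, then $\beta\le\phi_\lambda(\alpha)$.
\end{lemma}

\subsubsection{Planted clique}

Let $G(n,\frac12,K)$ be the law of $G(n,\frac12)$ with a clique added on a uniformly random set of $K$ vertices~\cite{Jerrum,Kucera}. Polynomial-time algorithms are known only for $K=\Omega(\sqrt n)$~\cite{AKS}. We use the conjecture in the form that is usual for reductions (e.g.,~\cite{BB19}); other forms are compared in~\cite{HS}.

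\begin{conjecture}[Planted clique]\label{conj:pc}
If $K=o(\sqrt n)$, then every polynomial-time test of $G(n,\frac12)$ against $G(n,\frac12,K)$ has advantage $o(1)$.
\end{conjecture}

\begin{remark}[Model of computation]
Algorithms are non-uniform, meaning that parameters depending on $n$ may be hard-coded. As is customary in this literature, we ignore numerical precision. We allow exact real arithmetic, elementary functions, symmetric eigendecomposition, and sampling of uniform and Gaussian variables.
\end{remark}

\subsection{Our Approach: The Reduction}

\begin{definition}[Jump prior]\label{def:jump}
Let $\sigma,\rho\in[0,1]$, and let $J$ be a symmetric random variable with at most $n$ values and $|J|\le a$. The associated \emph{jump prior} $\pi$ is the law of
\[ \sigma g+J_1+\cdots+J_m, \]
where $g\sim\cN(0,1)$, $m\sim\mathrm{Poisson}(\rho)$ and the copies $J_i$ of $J$ are independent. Its \emph{jump variance} is $\eta:=\rho\,\EE J^2$. We call $\pi$ \emph{normalized} if $\sigma^2+\eta=1$, and we write $\pi^\circ:=\cN(0,\sigma^2)$ for the same prior without jumps.
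\end{definition}

\begin{assumption}\label{assum}
The parameters may depend on $n$. They satisfy $\eta\log(2+a)\to0$, and $a\le n^{1/4-c}$ for a constant $c\in(0,\frac1{10}]$.
\end{assumption}

The exponent $1/4$ cannot be increased, because jumps much larger than $n^{1/4}$ show up as single entries of $Y$. The prior~\eqref{eq:example} has $a=1/\eta$ and $\rho=\eta^3$, so it satisfies the assumption when $n^{-1/5}\le\eta\to0$. The core of the paper is the following unconditional statement.

\begin{theorem}\label{thm:red}
Fix $\lambda\in(0,1)$, and let $\pi$ be a jump prior satisfying Assumption~\ref{assum}. There are $K=o(\sqrt n)$ and a randomized polynomial-time map from $n$-vertex graphs to $\Sym_n$ that sends
\[ G(n,\tfrac12)\ \text{ to }\ \PP_{\lambda,\pi^\circ}\qquad\text{and}\qquad G(n,\tfrac12,K)\ \text{ to }\ \PP_{\lambda,\pi}, \]
in both cases up to $o(1)$ in total variation. If $\eta\le n^{-\Omega(1)}$, then $K\le n^{1/2-\Omega(1)}$.
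\end{theorem}

Note that the null graph is not sent to pure noise. It is sent to a spiked matrix, for which LSS is optimal by Lemma~\ref{lem:gauss}. The proof is in Section~\ref{sec:pf-red} and has three ingredients.

\subsubsection{Step 1: Turn the graph into a nearly Gaussian matrix}

This step combines the rejection kernels of~\cite{MaWu,BBH18} with the method of~\cite{BBH19} for filling in the diagonal. Making the planted entries Gaussian up to a negligible total error would cost a factor $\sqrt{\log n}$ in the signal. We leave them truncated instead. The proof is in Appendix~\ref{app:graph}.

\begin{lemma}\label{lem:graph}
Let $\tau\ge1$, $\mu=1/(4\tau)$, $N=3n$ and $K=o(\sqrt n)$. There is a randomized polynomial-time map from $n$-vertex graphs to $M\in\Sym_N$ with the following properties, up to $o(1)$ in total variation.
\begin{itemize}
\item Under $G(n,\frac12)$, the matrix $M$ is standard Gaussian.
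\item Under $G(n,\frac12,K)$, we have $M=\mu uu\T+\widetilde G$, where $u$ is the indicator vector of a random $K$-set $S$. Given $S$, the coordinates of $\widetilde G$ are independent, with law $\nu_\tau$ on $S\times S$ and $\cN(0,1)$ elsewhere.
\end{itemize}
\end{lemma}

\subsubsection{Step 2: Forget the Gaussian spike}

This is the only step that needs the spectral threshold. The Gaussian approximation behind it is familiar from the spherical spin glass at high temperature (see~\cite{BL}).

\begin{lemma}\label{lem:post}
Fix $\theta\in(0,1)$ and put $r=2/(1-\theta)^2$. Let $Y_0=\frac\theta n gg\T+W_0$, with $g\sim\cN(0,I_n)$ and $W_0$ an independent GOE matrix, and put
\[ R=\big((1+\theta^2)I-\theta Y_0\big)^{-1}. \]
Call $Y_0$ \emph{regular} if $\lambda_{\max}(Y_0)\le2+(1-\theta)^2/2$ and $|\Tr R-n|\le\sqrt n$. Then $Y_0$ is regular with high probability. For regular $Y_0$ we have $0\prec R\preceq rI$, and the conditional law of $g$ given $Y_0$
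\begin{enumerate}
\item[(i)] has density at most $e^{r^2}$ with respect to $\cN(0,R)$;
\item[(ii)] can be coupled with $g'\sim\cN(0,R)$ so that $\EE|g-g'|^2\le2r^3$.
\end{enumerate}
\end{lemma}

The bound in (ii) does not grow with $n$, although $|g|^2\approx n$.

\subsubsection{Step 3: Spread the clique so that the truncation disappears}

We will multiply $M$ on both sides by random matrices. The next lemma shows that this hides the truncation from Step~1, even when $\tau$ does not grow with $K$. This is what lets $\eta$ decay arbitrarily slowly.

\begin{lemma}\label{lem:hide}
Let $X\in\RR^{m\times K}$ have independent rows, the $i$th being a uniformly random permutation of a fixed vector of norm $w_i$. Put $D=1+\sum_iw_i^4$. Fix $\omega\in[0,\frac14]$ and $B_1,B_2\in\RR^{n\times m}$ of operator norm at most $1$, and define $A_X:\Sym_K\to\Sym_n$ by
\[ A_X(\Delta)=\omega\big(B_1X\Delta X\T B_2\T+B_2X\Delta X\T B_1\T\big). \]
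Let $\Delta$ be independent of $X$, with i.i.d.\ $\nu_\tau$ coordinates. If $\|X\|\le1$, let $Z$ be the sum of $A_X(\Delta)$ and a conditionally independent $\cN(0,I-A_XA_X^*)$ variable. Otherwise let $Z$ be arbitrary. Then for all $\epsilon\in(0,1)$,
\[ \TV\big(Z,\cN(0,I)\big)\le C\Big(\Pr\{\|X\|>1\}+\epsilon+e^{-\tau^2/8}D/\epsilon\Big), \]
where $C$ is an absolute constant.
\end{lemma}

\subsection{Our Approach: Computational Limits}

We first record what tests can do. The proof is in Appendix~\ref{app:pos}.

\begin{proposition}\label{prop:pos}
Fix $\lambda>0$.
\begin{enumerate}
\item[(a)] Let $\pi$ be a normalized jump prior satisfying Assumption~\ref{assum}, and let $\lambda<1$. Then LSS achieves $(\alpha,\phi_\lambda(\alpha))$ for $\PP_0$ against $\PP_{\lambda,\pi}$, for every $\alpha$.
\item[(b)] Let $\pi=\pi^{[\eta]}$ with $n^{-1/5}\le\eta\le1/20$ and $200\,\eta\log(e/\eta^3)\le\lambda^2$. Then $\PP_{\lambda,\pi}$ can be strongly distinguished from both $\PP_0$ and $\PP_{\lambda,\pi^\circ}$, with no bound on runtime.
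\item[(c)] Let $\pi=\pi^{[\eta]}$ with $n^{-1/5}\le\eta\to0$, and let $\lambda>1$. Then both tasks in (b) can be solved in polynomial time.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:main}
Assume Conjecture~\ref{conj:pc}. Fix $\lambda\in(0,1)$, and let $\pi$ be a jump prior satisfying Assumption~\ref{assum}.
\begin{enumerate}
\item[(a)] Every polynomial-time test of $\PP_{\lambda,\pi^\circ}$ against $\PP_{\lambda,\pi}$ has advantage $o(1)$.
\item[(b)] No polynomial-time test of $\PP_0$ against $\PP_{\lambda,\pi}$ achieves a point $(\alpha,\beta)$ with $\beta>\phi_\lambda(\alpha)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), compose the test with the map of Theorem~\ref{thm:red}. By (a), a test as in (b) would also achieve $(\alpha,\beta)$ for $\PP_0$ against $\PP_{\lambda,\pi^\circ}$. This contradicts Lemma~\ref{lem:gauss}.
\end{proof}

Theorem~\ref{thm:inf1} follows from the last two statements. When $\eta\le n^{-\Omega(1)}$, the conjecture is needed only for cliques of size $n^{1/2-\Omega(1)}$.

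\begin{corollary}\label{cor:fixed}
Assume Conjecture~\ref{conj:pc}. For all $\lambda\in(0,1)$ and $C,\epsilon>0$ there is $\delta>0$ with the following property. If $\pi$ is a jump prior that does not depend on $n$ and has $\eta\log(2+a)\le\delta$, then no test of runtime $O(n^C)$ achieves a point $(\alpha,\beta)$ with $\beta\ge\phi_\lambda(\alpha)+\epsilon$ for $\PP_0$ against $\PP_{\lambda,\pi}$.
\end{corollary}

\begin{proof}
Suppose not. Then there are fixed priors $\pi_j$ with $\eta_j\log(2+a_j)\to0$, and tests $t_j$ of runtime $O(n^C)$ achieving such points $(\alpha_j,\beta_j)$. Pass to a subsequence along which these points converge. The limit $(\alpha,\beta)$ has $\beta\ge\phi_\lambda(\alpha)+\epsilon$.

Choose $n_1<n_2<\cdots$ so that the following hold for all $n\ge n_j$: the test $t_j$ runs in time $n^{C+1}$; it has size at most $\alpha_j+1/j$ and power at least $\beta_j-1/j$; and $a_j$ and the number of jump values of $\pi_j$ are at most $n^{1/5}$. For $n_j\le n<n_{j+1}$, use the prior $\pi_j$ and the test $t_j$. The resulting sequence of priors satisfies Assumption~\ref{assum}, and the resulting polynomial-time test achieves $(\alpha,\beta)$. This contradicts Corollary~\ref{cor:main}.
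\end{proof}

Together with Proposition~\ref{prop:pos}(b), this proves Theorem~\ref{thm:inf2}.

\subsection{The matrix-tensor model}

Fix $p\ge3$. For $z\in\RR^n$, let $\TT_b(z)$ be the law of $b\,n^{-p/2}z^{\otimes p}+G$, where $G$ is an order-$p$ tensor of i.i.d.\ $\cN(0,1)$ entries. \emph{Tensor PCA}~\cite{RM} asks to distinguish $\TT_0$ from $\TT_b(\xi)$, where $\xi$ is uniform in $\{\pm1\}^n$. This is statistically possible once $b$ exceeds a constant times $\sqrt n$. The \emph{tensor PCA conjecture} is that polynomial-time tests have advantage $o(1)$ whenever $b\le n^{p/4-\Omega(1)}$; see~\cite{KWB,BB20} for evidence.

Let $\QQ_{\lambda,b}$ be the law of $(Y,T)$, where $g\sim\cN(0,I_n)$ and, independently given $g$, we draw $Y=\frac\lambda ngg\T+W$ and $T\sim\TT_b(g)$. This is the model of~\cite{SBC}, with a Gaussian spike and unsymmetrized tensor noise.

\begin{theorem}\label{thm:tensor}
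Fix $\lambda\in(0,1)$. There is a constant $C$ such that, for any $b=b_n$ and $b'=b\,(C\log n)^{p/2}$, a randomized polynomial-time map sends $\TT_0$ to $\QQ_{\lambda,0}$ and $\TT_{b'}(\xi)$ to $\QQ_{\lambda,b}$, up to $o(1)$ in total variation.

Hence, under the tensor PCA conjecture and for $b\le n^{p/4-\Omega(1)}$, no polynomial-time test of $\QQ_{0,0}$ against $\QQ_{\lambda,b}$ achieves a point $(\alpha,\beta)$ with $\beta>\phi_\lambda(\alpha)$.
\end{theorem}

\subsection{Discussion}

Our results show that an assumption about orders of magnitude can determine both a sharp threshold and a full ROC curve. The two parts of the spike have different roles. The jumps make the problem statistically easy, and they hold the clique. The Gaussian part supplies the spectral strength, and once $\lambda>1$ it gives an algorithm access to the jumps.

The main open problem is to remove the condition that $\eta$ be small. Our reduction needs $K\gtrsim\sqrt{\eta n}$, so a constant $\eta$ corresponds to cliques of size $\Omega(\sqrt n)$, which can be found in polynomial time~\cite{AKS}. This explains the order of quantifiers in Corollary~\ref{cor:fixed}. To get hardness against all polynomial runtimes for one fixed prior, it seems necessary to amplify the non-Gaussian part of the signal, and we do not know how. We also obtain only polynomial-time hardness, as opposed to the nearly exponential hardness conjectured in~\cite{MW}. Planted clique is solvable in quasipolynomial time, so that conclusion would need a different starting point.

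\subsection{Proof Overview}

Write the spike as $x=\sigma g+y$, where $y$ collects the jumps. Then
\[ xx\T=\sigma^2gg\T+\sigma(yg\T+gy\T)+yy\T. \]
Only the first term is strong enough to affect the spectrum. The reduction can generate it by sampling $g$. The last term is weak, and it can be made from the clique indicator $u$ by setting $y=Hu$ for a random matrix $H$.

The difficulty is the middle term. The reduction cannot produce it for a vector $g$ that it knows: multiplying the result by $g$ would expose the jumps. So $g$ must be unknown to the reduction, although the reduction has just planted $gg\T$ at nearly critical strength.

We resolve this by discarding $g$ once $Y_0=\frac\theta ngg\T+W_0$ has been generated. Any sample from the posterior of $g$ given $Y_0$ explains $Y_0$ equally well. By Lemma~\ref{lem:post}, such a sample is within distance $O(1)$ of $g'=R^{1/2}\Xi u$, where $\Xi$ is a Gaussian matrix. The vector $g'$ is a known linear image of the unknown clique. Hence the last two terms can be produced by applying a linear map to $M\approx\mu uu\T+\text{noise}$. We then add Gaussian noise to restore an identity covariance. This is possible when the linear map has small norm, which is where we use that $\eta$ is small and $\|R\|$ is bounded. The bound on $\|R\|$ is lost at the spectral threshold.

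Multiplying by a random matrix and then correcting the covariance is the ``dense Bernoulli rotation'' technique of Brennan and Bresler~\cite{BB20}. Simulating leaked information through the Gaussian posterior of a secret has a precedent in lattice cryptography~\cite{KLSS}. What is new here is the use of a near-critical spiked matrix as the leak, and the lossless treatment of the truncation in Lemma~\ref{lem:hide}.

\section{Proofs}

We use the following published results.
\begin{enumerate}
\item[(F1)] \cite{FP} For a unit vector $v$ and fixed $\theta\ge0$, $\lambda_{\max}(W+\theta vv\T)$ tends in probability to $2$ if $\theta\le1$, and to $\theta+1/\theta$ otherwise.
\item[(F2)] \cite{BY} If $f$ is analytic near $[-2,2]$, then $\Tr f(W)-n\int f\,d\mu_{\rm sc}$ is bounded in probability, where $\mu_{\rm sc}$ is the semicircle law. For $\theta\in(0,1)$ and $f(s)=(1+\theta^2-\theta s)^{-1}$, the integral equals $1$.
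\item[(F3)] \cite{Tal96} Any law $\nu$ on $\RR^n$ can be coupled with $\cN(0,R)$ at mean squared distance at most $2\|R\|\,\mathrm{KL}(\nu\,\|\,\cN(0,R))$.
\item[(F4)] \cite{Tal95} Let $X=(X_i)$ have independent, finitely supported components, and let $\mathcal A$ be an event. Let $d(X)$ be the minimum, over probability measures $\gamma$ on $\mathcal A$, of the Euclidean norm of $(\gamma\{X^*:X^*_i\ne X_i\})_i$. Then $\EE e^{d(X)^2/4}\le1/\Pr(\mathcal A)$.
\item[(F5)] \cite{BvH} An $n\times3n$ matrix with independent symmetric entries, of variance at most $v$ and magnitude at most $b$, has norm $O(\sqrt{nv}+b\sqrt{\log n})$ with high probability.
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:post}}

Since $|g|^2/n\to1$, with high probability $W_0\preceq Y_0\preceq W_0+gg\T/|g|^2$. So the bound on $\lambda_{\max}(Y_0)$ holds with high probability by (F1). When it holds, every eigenvalue of $(1+\theta^2)I-\theta Y_0$ is at least $(1-\theta)^2(1-\theta/2)\ge1/r$, and so $0\prec R\preceq rI$. The function $f$ in (F2) is positive and increasing on the relevant range, and $Y_0-W_0$ has rank one. By interlacing, $0\le\Tr R-\Tr f(W_0)\le r$. So (F2) shows that $Y_0$ is regular with high probability.

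Fix a regular $Y_0$. By Bayes' rule, the conditional density of $g$ is proportional to
\[ \exp\Big(-\frac{|g|^2}2+\frac\theta2\,g\T Y_0g-\frac{\theta^2|g|^4}{4n}\Big)\ \propto\ \exp\Big(-\frac12\,g\T R^{-1}g-V(g)\Big),\qquad V(g):=\frac{\theta^2(|g|^2-n)^2}{4n}. \]
For $g'\sim\cN(0,R)$ we have
\[ \EE V(g')=\frac{\theta^2}{4n}\big((\Tr R-n)^2+2\Tr R^2\big)\le\frac{1+2r^2}4\le r^2. \]
The density of the conditional law with respect to $\cN(0,R)$ is $e^{-V}/\EE e^{-V(g')}$. Since $V\ge0$, Jensen's inequality bounds it by $e^{r^2}$. This is (i). It follows that the KL divergence is at most $r^2$, and (F3) gives (ii). \qed

\subsection{Proof of Lemma~\ref{lem:hide}}

We use the second moment method over the randomness of $X$. Put $\kappa=\Pr\{|\cN(0,1)|>\tau\}$ and $\kappa_1=2\sqrt\kappa$. Then $\kappa_1\le3e^{-\tau^2/4}$. We first bound the inner product of two likelihood ratios.

\begin{lemma}\label{lem:overlap}
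Suppose $\kappa\le1/4$. Let $A,A'$ be matrices of the same shape with norm at most $1/2$, and let $\Delta$ be a vector with i.i.d.\ $\nu_\tau$ entries. Let $L_A$ be the density of $A\Delta+\cN(0,I-AA\T)$ with respect to $\cN(0,I)$. Then
\[ \EE_{\cN(0,I)}[L_AL_{A'}]\le\exp\big(16\kappa_1\|A\T A'\|_\F^2\big). \]
\end{lemma}

\begin{proof}
For a complex vector $b$ put $e_b(z)=\exp(b\cdot z-b\cdot b/2)$, with the bilinear dot product. Then $\EE[e_be_{b'}]=e^{b\cdot b'}$ under $\cN(0,I)$. Let $\Gamma$ be a standard Gaussian vector. Comparing Laplace transforms shows that $L_A=\EE_{\Delta,\Gamma}\,e_{A(\Delta+i\Gamma)}$. All the integrals here and below converge absolutely, because $\Delta$ is bounded and $\|A\|,\|A'\|<1$. With $T=A\T A'$ and an independent copy $(\Delta',\Gamma')$, we get
\[ \EE[L_AL_{A'}]=\EE\exp\big((\Delta+i\Gamma)\cdot T(\Delta'+i\Gamma')\big)=\EE\prod_j\psi(t_j), \]
where $t=T(\Delta'+i\Gamma')$ and $\psi(t)=e^{-t^2/2}\,\EE e^{t\Delta_1}$.

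For $g\sim\cN(0,1)$ and complex $t$,
\[ \psi(t)-1=\frac{\EE\big[\big(1-e^{-t^2/2}\cosh(tg)\big)\one_{|g|>\tau}\big]}{1-\kappa}. \]
Comparing power series gives $|1-e^{-t^2/2}\cosh(tg)|\le e^{|t|^2/2}\cosh(|t|g)-1$. With $v=e^{|t|^2}$, the second moment of the right side is $(v-1)^2(v+2)/2\le(v^2-1)^2$. So Cauchy--Schwarz gives
\[ |\psi(t)|\le1+\kappa_1\big(e^{2|t|^2}-1\big). \]
Let $I$ be a random set containing each index independently with probability $\kappa_1\le1$, and let $T_I$ consist of the corresponding rows of $T$. The last bound gives
\[ \EE[L_AL_{A'}]\le\EE\exp\big(2|T_I\Delta'|^2+2|T_I\Gamma'|^2\big). \]

The entries of $\Delta'$ and of $\Gamma'$ are independent and $1$-subgaussian. For a fixed $B$ with $\|B\|\le1/4$ and a standard Gaussian vector $z$,
\[ \EE e^{2|B\Delta'|^2}=\EE e^{2z\cdot B\Delta'}\le\EE e^{2|B\T z|^2}=\det(I-4BB\T)^{-1/2}\le e^{4\|B\|_\F^2}, \]
and the same holds for $\Gamma'$. The rows $T_j$ of $T$ satisfy $8|T_j|^2\le1$. Therefore
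\[ \EE[L_AL_{A'}]\le\EE e^{8\|T_I\|_\F^2}=\prod_j\big(1+\kappa_1(e^{8|T_j|^2}-1)\big)\le e^{16\kappa_1\|T\|_\F^2}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
We may assume that $\Pr\{\|X\|>1\}\le1/4$, that $\epsilon\le1/48$, and that $e^{-\tau^2/8}D/\epsilon$ is below a small absolute constant. Otherwise the claim is trivial for large $C$. In particular $\kappa_1D^2/\epsilon^2$ is small, and so is $\kappa$.

Let $X'$ be an independent copy of $X$, and define
\[ f(X,X')^2=\sum_{k,l\in\{1,2\}}\|X\T B_k\T B_lX'\|_\F^2. \]
Suppose $\|X\|,\|X'\|\le1$. Then $A_X$ and $A_{X'}$ have norm at most $2\omega\le1/2$. The map $A_X^*A_{X'}$ is the restriction to $\Sym_K$ of $\omega^2$ times a sum of four Kronecker products of the matrices $X\T B_k\T B_lX'$. Hence $\|A_X^*A_{X'}\|_\F\le\omega^2f^2\le f^2/16$, and Lemma~\ref{lem:overlap} gives
\begin{equation}\label{eq:LL}
\EE[L_{A_X}L_{A_{X'}}]\le\exp\big(\kappa_1f(X,X')^4\big).
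\end{equation}

\emph{The typical size of $f$.} Put $s(X')^2=\EE_Xf(X,X')^2$. Write $X=\bar m\one\T+\bar X$, where $\bar m=X\one/K$ is deterministic and $\bar X$ has independent centered rows of norm at most $w_i$. We have $K|\bar m|^2\le\|X\|^2$ for every outcome, so $K|\bar m|^2\le1$. Let $B$ be any of the four matrices $B_k\T B_l$. For $\|X'\|\le1$,
\[ \EE_X\|X\T BX'\|_\F^2\le K|\bar m\T BX'|^2+\sum_iw_i^2\,|(BX')_i|^2\le1+\sum_iw_i^2\,|(BX')_i|^2, \]
where $(BX')_i$ is the $i$th row. The last sum has expectation at most
\[ \sum_iw_i^2\Big(K(B\bar m)_i^2+\sum_jB_{ij}^2w_j^2\Big)\le\max_iw_i^2+\sum_iw_i^4\le2D. \]
Here we used $w_i^2w_j^2\le(w_i^4+w_j^4)/2$ and that the rows and columns of $B$ have norm at most $1$. Thus $\EE[s(X')^2\one_{\|X'\|\le1}]\le12D$. By Markov's inequality, the set
\[ E=\{X:\|X\|\le1,\ s(X)^2\le D/\epsilon\} \]
satisfies $\Pr(E^c)\le\Pr\{\|X\|>1\}+12\epsilon\le1/2$.

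\emph{The tail of $f$.} Fix $X'\in E$ and write $s=s(X')$. The function $f(\cdot,X')$ is convex and $2$-Lipschitz in Frobenius norm. The event $\mathcal A=\{f(\cdot,X')\le\sqrt2\,s\}$ has probability at least $1/2$. Apply (F4) to the rows of $X$. Given $X$, let $\gamma$ attain $d=d(X)$, and let $q_i\in[0,1]$ be the corresponding probabilities of disagreement, so that $\sum_iq_i^2=d^2$.

The mean $\widehat X$ of $\gamma$ satisfies $f(\widehat X,X')\le\sqrt2\,s$ by convexity. Its $i$th row is within $2w_iq_i$ of the $i$th row of $X$. By Cauchy--Schwarz and $q_i^4\le q_i^2$,
\[ f(X,X')\le\sqrt2\,s+4\Big(\sum_iw_i^2q_i^2\Big)^{1/2}\le\sqrt2\,s+4D^{1/4}d^{1/2}. \]
So $f^4\le32s^4+2048Dd^2$. Since $8192\kappa_1D\le1$, (F4) and Jensen's inequality give
\begin{equation}\label{eq:tail}
\EE_X\exp\big(\kappa_1f(X,X')^4\big)\le e^{32\kappa_1D^2/\epsilon^2}\,2^{8192\kappa_1D}=1+O(\kappa_1D^2/\epsilon^2).
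\end{equation}

\emph{Conclusion.} By~\eqref{eq:LL} and~\eqref{eq:tail}, the $\chi^2$-divergence from $\cN(0,I)$ of the law of $Z$ conditioned on $X\in E$ is at most
\[ \Pr(E)^{-2}\,\EE\big[(e^{\kappa_1f^4}-1)\one_{X'\in E}\big]=O(\kappa_1D^2/\epsilon^2). \]
Hence $\TV(Z,\cN(0,I))\le\Pr(E^c)+O(\sqrt{\kappa_1}\,D/\epsilon)$, which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}\label{sec:pf-red}

\paragraph{Parameters.} Put $\theta=\sqrt\lambda$, $r=2/(1-\theta)^2$ and $\zeta=1-\lambda\sigma^4\ge1-\lambda$. Set
\[ \epsilon=\max\{\eta,1/n\},\qquad\tau^2=32\log\frac{2+a}\epsilon,\qquad\mu=\frac1{4\tau},\qquad K=\Big\lceil\sqrt n\,\max\{(\eta\tau^2)^{1/4},n^{-c}\}\Big\rceil. \]
Assumption~\ref{assum} gives $\epsilon\to0$, $\eta\tau^2\to0$ and $\tau^2=O(\log n)$. Therefore $n^{2/5}\le K=o(\sqrt n)$, and $K\le n^{1/2-\Omega(1)}$ if $\eta\le n^{-\Omega(1)}$. Moreover
\begin{equation}\label{eq:params}
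\eta n=o(\mu^2K^2),\qquad a^2\log n=o(\mu^2K).
\end{equation}
Finally, define the scales
\[ h=\frac{\sqrt{1-\lambda}}{24(1+\sqrt r)}\,\mu\sqrt K,\qquad\ell=6\sqrt{n/K}. \]
We take $n$ large, so that $h\le\ell$.

\paragraph{The map.} Given a graph, proceed as follows.
\begin{enumerate}
\item Compute $M\in\Sym_N$ by Lemma~\ref{lem:graph}, where $N=3n$.
\item Sample $Y_0$ as in Lemma~\ref{lem:post}, and compute $R$.
\item Sample $H,\Xi\in\RR^{n\times N}$ with independent entries. Each $H_{ij}$ is a sum of $\mathrm{Poisson}(\rho/K)$ copies of $J$, and $\Xi_{ij}\sim\cN(0,1/K)$. Let $\widetilde X\in\RR^{2n\times N}$ be $H/h$ stacked on top of $\Xi/\ell$.
\item If $Y_0$ is not regular or $\|\widetilde X\|>1$, abort and output $0$.
\item Put $F=\sigma R^{1/2}\Xi+H/2$, and define the linear map $\Psi:\Sym_N\to\Sym_n$ by
\[ \Psi(M)=\frac{\lambda}{\mu\sqrt n}\big(HMF\T+FMH\T\big). \]
\item Sample $G\sim\cN(0,\zeta I-\Psi\Psi^*)$ in $\Sym_n$, and output
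\[ Y=\sqrt{1-\zeta}\;Y_0+\frac{\Psi(M)+G}{\sqrt n}. \]
\end{enumerate}

To see that the last covariance is positive semidefinite, define the $n\times2n$ matrices
\[ B_1=\begin{bmatrix}I&0\end{bmatrix},\qquad B_2=\frac1{(1+\sqrt r)\ell}\begin{bmatrix}\frac h2I&\sigma\ell R^{1/2}\end{bmatrix}. \]
Both have norm at most $1$, and
\begin{equation}\label{eq:Psi}
\Psi(M)=\sqrt\zeta\,\omega\big(B_1\widetilde XM\widetilde X\T B_2\T+B_2\widetilde XM\widetilde X\T B_1\T\big),\qquad\omega=\frac{\lambda\sqrt{1-\lambda}}{4\sqrt\zeta}\le\frac14.
\end{equation}
So $\|\Psi\|\le\sqrt\zeta/2$. All steps take polynomial time.

\paragraph{Aborting is unlikely.} With high probability $Y_0$ is regular and $\|\Xi\|\le\ell/2$. The probability that some entry of $H$ contains six or more jumps is at most $3n^2/K^6=o(1)$. Replace such entries by zero and apply (F5). With high probability,
\[ \|H\|=O\big(\sqrt{\eta n/K}+a\sqrt{\log n}\big)=o(h), \]
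by~\eqref{eq:params}. So the map aborts with probability $o(1)$. From now on we assume, at a further cost of $o(1)$, that $M$ has exactly the law described in Lemma~\ref{lem:graph}.

\paragraph{The null graph.} Here $M$ is standard Gaussian. Given $(Y_0,H,\Xi)$, the sum $\Psi(M)+G$ therefore has law $\cN(0,\zeta I)$. Since $\theta\sqrt{1-\zeta}=\lambda\sigma^2$, the output is within $o(1)$ of $\frac{\lambda\sigma^2}ngg\T+W$. This is $\PP_{\lambda,\pi^\circ}$.

\paragraph{The planted graph.} Condition on $S$, and put
\[ y=Hu,\qquad g'=R^{1/2}\Xi u. \]
Each $y_i$ is a sum of $\mathrm{Poisson}(\rho)$ copies of $J$. These entries are independent of each other and of $(Y_0,\Xi)$. Given a regular $Y_0$, we have $g'\sim\cN(0,R)$. Also
\[ \Psi(\mu uu\T)=\frac\lambda{\sqrt n}\big(\sigma yg'^{\top}+\sigma g'y\T+yy\T\big). \]

\emph{Removing the truncation.} Let $X\in\RR^{2n\times K}$ consist of the columns of $\widetilde X$ indexed by $S$, and let $\Delta$ be the $S\times S$ block of $\widetilde G$. By~\eqref{eq:Psi}, $\Psi$ acts on matrices supported on $S\times S$ as the map $\sqrt\zeta A_X$ of Lemma~\ref{lem:hide}. The other coordinates of $\widetilde G$ are standard Gaussian. So, given $(Y_0,H,\Xi)$,
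\[ \Psi(\widetilde G)+G\ \stackrel{d}{=}\ \sqrt\zeta\,\big(A_X(\Delta)+\cN(0,I-A_XA_X^*)\big). \]
This law depends only on $(Y_0,X)$, and it is defined whenever $Y_0$ is regular and $\|X\|\le1$. Using it whenever those two conditions hold changes the output only on the event that the map aborts.

Let $\mathcal F$ record $Y_0$ and the multiset of entries in each row of $X$. Then $y$, $g'$, $B_1$ and $B_2$ are $\mathcal F$-measurable. Given $\mathcal F$, the rows of $X$ are independent uniform permutations. So Lemma~\ref{lem:hide} applies conditionally on $\mathcal F$.

To bound $\EE D$, note that $\EE H_{ij}^2=\eta/K$ and $\EE H_{ij}^4\le\eta a^2/K+3\eta^2/K^2$. For large $n$ this gives $\EE(\sum_{j\in S}H_{ij}^2)^2\le\eta(a^2+3)$. Likewise $\EE(\sum_{j\in S}\Xi_{ij}^2)^2\le3$. By~\eqref{eq:params},
\[ \EE D\le1+\frac{n\eta(a^2+3)}{h^4}+\frac{3n}{\ell^4}=O\big(\tau^2(2+a)^2\big). \]
Since $e^{-\tau^2/16}=\epsilon^2/(2+a)^2$ and $\tau^2e^{-\tau^2/16}=O(1)$, we get $e^{-\tau^2/8}\,\EE D/\epsilon=O(\epsilon)$. Averaging the bound of Lemma~\ref{lem:hide} over $\mathcal F$ shows that the output is within $o(1)$ in total variation of
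\begin{equation}\label{eq:ideal}
\sqrt{1-\zeta}\;Y_0+\frac\lambda n\big(\sigma yg'^{\top}+\sigma g'y\T+yy\T\big)+\sqrt\zeta\,W',
\end{equation}
where $W'$ is an independent GOE matrix.

\emph{Replacing $g'$ by the true spike.} Given a regular $Y_0$, use Lemma~\ref{lem:post}(ii) to couple $g'$ with a sample $g$ from the posterior, independently of $y$ and $W'$. Conditionally on $(Y_0,y,g,g')$, replacing $g'$ by $g$ in~\eqref{eq:ideal} shifts the mean of a Gaussian. In the coordinates of $\sqrt n\,Y$, this Gaussian has covariance $\zeta I$ and the shift has norm at most $\sqrt{2/n}\,|y|\,|g-g'|$. Since $\EE|y|^2=\eta n$, the cost in total variation is at most
\[ \frac1{2\sqrt\zeta}\,\EE\Big[\sqrt{2/n}\,|y|\,|g-g'|\Big]\le\sqrt{\frac{\eta r^3}{1-\lambda}}=o(1). \]

For irregular $Y_0$, also draw $g$ from the posterior. Then $(Y_0,g)$ has its original joint law. That is, $Y_0=\frac\theta ngg\T+W_0$ with $g\sim\cN(0,I)$ and $W_0$ an independent GOE matrix. So~\eqref{eq:ideal}, with $g$ in place of $g'$, equals
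\[ \frac\lambda n(\sigma g+y)(\sigma g+y)\T+\sqrt{1-\zeta}\;W_0+\sqrt\zeta\,W'. \]
The variables $g,y,W_0,W'$ are independent, so this has law $\PP_{\lambda,\pi}$. \qed

\subsection{Proof of Theorem~\ref{thm:tensor}}

Here the posterior can be resampled exactly. Sample $g\sim\cN(0,I)$ and $Y=\frac\lambda ngg\T+W$. Let $O$ be an orthogonal eigenbasis of $Y$, chosen as a function of $Y$. Put $w=O\T g$ and $L=O\,\mathrm{diag}(w)$.

By the formula in the proof of Lemma~\ref{lem:post}, the conditional density of $w$ given $Y$ depends only on $w_1^2,\dots,w_n^2$. So for an independent uniform sign vector $\xi$, the pair $(Y,L\xi)$ has exactly the law of $(Y,g)$.

Next, $\|L\|=\max_i|w_i|$. Apply Lemma~\ref{lem:post}(i) with $\theta=\lambda$. A Gaussian union bound gives $\|L\|^2\le C\log n$ with high probability, where $C=4r$. Abort if this fails, and otherwise put $\widehat L=L/\sqrt{C\log n}$. Given the input tensor $T'$, output $Y$ and
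\[ T=\widehat L^{\otimes p}T'+\cN\big(0,\,I-(\widehat L\widehat L\T)^{\otimes p}\big). \]
If $T'\sim\TT_0$, then $T$ is independent standard Gaussian noise. If $T'\sim\TT_{b'}(\xi)$, then $T\sim\TT_b(L\xi)$ given $(Y,L,\xi)$. This proves the first claim.

Under the conjecture, a polynomial-time test therefore has the same power against $\QQ_{\lambda,b}$ as against $\QQ_{\lambda,0}$, up to $o(1)$. Under both $\QQ_{\lambda,0}$ and $\QQ_{0,0}$ the tensor is independent noise, so Lemma~\ref{lem:gauss} bounds that power. \qed

\appendix

\section{LSS and Other Tests}

\subsection{Proof of Lemma~\ref{lem:gauss}}\label{app:lss}

Fix $\lambda'\in(\lambda,1)$, and consider $Y'=\lambda'vv\T+W$ with $v$ uniform on the unit sphere. Its likelihood ratio is the partition function of the spherical spin glass. By~\cite{BL}, the log-likelihood ratio converges under $\PP_0$ to $\cN(-m/4,m/2)$, where $m=-\log(1-\lambda'^2)$. By the Neyman--Pearson lemma and Le Cam's third lemma, any point achieved for this model has $\beta\le\phi_{\lambda'}(\alpha)$.

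Now draw $g\sim\cN(0,I)$, put $s=\min\{1,\lambda\sigma^2|g|^2/(\lambda'n)\}$, and map $Y'$ to $sY'+\sqrt{1-s^2}\,W'$ for a fresh GOE matrix $W'$. This map preserves $\PP_0$, and it sends the spherical model to within $o(1)$ of $\PP_{\lambda,\cN(0,\sigma^2)}$. So the bound $\beta\le\phi_{\lambda'}(\alpha)$ holds for the latter as well. Let $\lambda'\downarrow\lambda$. \qed

\subsection{Proof of Proposition~\ref{prop:pos}}\label{app:pos}

In (a) and (c), $|x|^2/n\to1$ in probability, because $\EE x_1^4=O(1+\eta a^2)=o(n)$.

(a) Put $m=-\log(1-\lambda^2)$. Under $\PP_0$, the statistic~\eqref{eq:lss} converges to $\cN(0,2m)$ after deterministic centering~\cite{CL}. By the matrix determinant lemma, adding the spike to $W$ changes it by
\[ -\log\Big(1-\frac{\lambda^2}n\,x\T\big((1+\lambda^2)I-\lambda W\big)^{-1}x\Big). \]
By rotational invariance of $W$ and (F2), this tends to $m$ in probability. Thresholding a $\cN(0,2m)$ variable against its shift by $m$ gives the curve~\eqref{eq:phi}.

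(b) Here $a=1/\eta$, $\rho=\eta^3$ and $\rho n\to\infty$. Put $\Lambda=\rho\log(e/\rho)$. Let $\mathcal V$ be the set of nonzero $v\in\{0,\pm1\}^n$ with at most $2\rho n$ nonzero entries, so that $\#\mathcal V\le e^{2\Lambda n}$. We threshold $\max_{v\in\mathcal V}v\T Yv/|v|^2$ at $\lambda\eta/2$.

Each $v\T Wv/|v|^2$ is $\cN(0,2/n)$, and $\lambda^2\eta^2\ge200\Lambda$. By a union bound, with high probability all of them are less than $\lambda\eta/4$ in absolute value. This handles $\PP_0$.

Under $\PP_{\lambda,\pi^\circ}$, another union bound gives $\langle x,v\rangle^2/|v|^2\le6\Lambda n$ for all $v\in\mathcal V$ with high probability. So the spike contributes at most $6\lambda\Lambda$, which is at most $\lambda\eta/4$ because $\eta\le1/20$.

Under $\PP_{\lambda,\pi}$, let $v_i$ be the sign of the jump if coordinate $i$ has exactly one jump, and $0$ otherwise. With high probability $k=|v|^2$ is $(1+o(1))e^{-\rho}\rho n$, and $\langle x,v\rangle=(1+o(1))ak$. So $v\in\mathcal V$, and the spike contributes $(1+o(1))e^{-\rho}\lambda\eta>3\lambda\eta/4$.

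(c) Against $\PP_0$, use the top eigenvalue and (F1). Against $\PP_{\lambda,\pi^\circ}$, choose a constant $b>0$ with $\lambda_1:=\lambda/\sqrt{1+b^2}>1$. With a fresh GOE matrix $W'$, form
\[ Y_1=\frac{Y+bW'}{\sqrt{1+b^2}},\qquad Y_2=\frac{bY-W'}{\sqrt{1+b^2}}. \]
Given $x$, these are independent spiked matrices of strengths $\lambda_1$ and $b\lambda_1$.

Let $v$ be the top unit eigenvector of $Y_1$. By (F1), with high probability
\[ \lambda_1+1/\lambda_1-o(1)\le v\T Y_1v\le\lambda_1\langle x,v\rangle^2/n+2+o(1), \]
so $\langle x,v\rangle^2/n$ is bounded away from $0$. Hence $z:=\sqrt n\,Y_2v=sx+e$, where $c_0\le|s|\le C_0$ with high probability for constants $c_0,C_0>0$. Given $(x,v)$, each $e_i$ is a centered Gaussian of variance at most $2$.

Write $\sigma g$ for the Gaussian part of $x$. The expected number of $i$ with $C_0|g_i|+|e_i|\ge c_0a/2$ is at most $4ne^{-\Omega(a^2)}$. This is $o(\rho n)$, since $\rho=a^{-3}$ and $a\to\infty$. Therefore, with high probability, the number of $i$ with $|z_i|\ge c_0a/2$ is $o(\rho n)$ under $\pi^\circ$, and at least $(1-o(1))\rho n$ under $\pi$. Threshold this count at $\rho n/2$. \qed

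\section{From a Graph to a Matrix}\label{app:graph}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
We first build a symmetric $N\times N$ array of bits. Draw the diagonal bits independently and uniformly, and let $U$ be the set of indices where the bit is $1$. With high probability $\#U\ge n$. Embed the input graph into $U$ by a uniformly random injection, and fill all the remaining off-diagonal positions with fresh uniform bits. Under $G(n,\frac12)$ the result is within $o(1)$ of a uniform symmetric array.

Under $G(n,\frac12,K)$, let $S$ be the image of the clique. Compare our array with the ideal one, in which $S$ is uniform, the bits on $S\times S$ are $1$, and the other bits are independent and uniform. Given $\#U$, in both cases $S\subseteq U$ is a uniform nested pair, and the off-diagonal bits have the same conditional law. So the distance between the two is at most $o(1)$ plus
\[ \TV\big(\mathrm{Bin}(N,\tfrac12),\,K+\mathrm{Bin}(N-K,\tfrac12)\big)=O(K/\sqrt N)=o(1). \]

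Now turn each bit into the corresponding coordinate of $M$. Put $m=\mu$ off the diagonal and $m=\mu/\sqrt2$ on it; these are the nonzero coordinates of $\mu uu\T$. Let $\varphi$ be the standard normal density, and let $p_1$ be the density of $\nu_\tau$ shifted by $m$. Since $\tau\ge1$ and $m\le1/(4\tau)$,
\[ \frac{p_1}\varphi\le\frac{e^{m\tau+m^2/2}}{\Pr\{|\cN(0,1)|\le1\}}\le\frac{e^{9/32}}{0.68}<2. \]
So $p_0=2\varphi-p_1$ is a probability density. Replace each bit $j\in\{0,1\}$ by an independent sample from $p_j$. A uniform bit becomes exactly $\cN(0,1)$, and a planted bit becomes $\nu_\tau$ shifted by $m$. Both densities are at most $2\varphi$, so they can be sampled by rejection from $\varphi$. Allowing $n$ trials per coordinate makes the total failure probability $o(1)$.
\end{proof}

\end{document}
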